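\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Stokes system with transport noise]
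{Weighted $L_q(L_p)$-estimates for the stochastic Stokes system with transport noise and the no-slip boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove stochastic maximal $L_q(L_p)$-regularity, for all $p,q\in(2,\infty)$ and all time weights in $A_{q/2}$, for the Stokes system with transport noise in a bounded smooth domain with the no-slip condition. The noise fields are tangent to the boundary and uniformly continuous in $x$, and they need not be small. The viscosity has vanishing mean oscillation in $x$. No regularity in $(\omega,t)$ is assumed. As a consequence, the Navier--Stokes equations with such noise and the no-slip condition have a unique local solution in every dimension. The main step is a sharp function estimate for the velocity gradient in coordinates that move with the noise.
\end{abstract}

\maketitle

\section{Introduction}

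Let $\cO\subset\R^d$, $d\ge2$, be a bounded smooth domain, and let $W^1,W^2,\dots$ be independent Wiener processes. The system
\begin{equation}\label{main}
\begin{gathered}
du=\big(\Div(ADu+F)-\nabla\pi\big)dt+\sum_k\big((b^k\cdot\nabla)u+g^k-\nabla\pi^k\big)dW^k_t,\\
\Div u=0,\qquad u|_{\partial\cO}=0,\qquad u(0)=0
\end{gathered}
\end{equation}
is the linear part of the Navier--Stokes equations with transport noise. The random field $\sum_kb^k\dot W^k$ stands for the unresolved scales of a turbulent fluid (see \cite{MR,AV}). In Kraichnan's model it is only H\"older continuous in $x$, and in a container it is tangent to the wall.

The purpose of this article is to show that \eqref{main} is uniquely solvable, and that for $p,q\in(2,\infty)$ and $w\in A_{q/2}$,
\begin{equation}\label{est}
\E\int_0^T\|Du\|_{L_p(\cO)}^q\,w\,dt\le N\,\E\int_0^T\Big(\|F\|^q_{L_p(\cO)}+\|g\|^q_{L_p(\cO;\ell_2)}\Big)w\,dt .
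\end{equation}
We then deduce local existence and pathwise uniqueness for the nonlinear equations, in particular for $d=3$.

Let us compare this with earlier work. For $p=q=2$ and $w=1$, estimate \eqref{est} belongs to the variational theory \cite{KR}. In three dimensions the energy method gives martingale solutions of the nonlinear equations \cite{FG}, but not uniqueness. An $L_p$-theory in $\R^d$ is due to Mikulevicius and Rozovskii \cite{MR}. The closest result is that of Agresti and Veraar \cite{AV}, who proved $L_q(L_p)$-estimates with power weights on the torus, for coefficients with H\"older regularity in $x$; see also the survey \cite{AVs}. In domains, the semigroup approach \cite{NVW12,NVWb} treats gradient noise as a small perturbation. Goodair \cite{Go} constructed strong solutions in two dimensions under the Navier condition, and pointed out that the estimates he uses appear to be unavailable under the no-slip condition. For scalar equations, Krylov \cite{Kr09} allowed VMO leading coefficients and continuous noise coefficients, and the role of tangency is shown in \cite{Du}. To our knowledge, \eqref{est} has remained open under the no-slip condition for noise that is not small, even for smooth coefficients.

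The difficulty comes from the pressure. The Helmholtz projection of $(b^k\cdot\nabla)u$ does not in general vanish on $\partial\cO$, which obstructs estimates of second derivatives. Local gradient estimates fail at a no-slip boundary even without noise \cite{CK}; compare the positive results for a slip condition in \cite{DKP,DKw}. Finally, one may remove the transport noise by a stochastic flow, as in \cite{Ku}, but then the Stokes structure changes. The time derivative becomes $\partial_t(Mv)$, where the matrix $M$ is as rough in $t$ as a Wiener process.

We handle the transformed system with the idea used by Han, Kim and Park \cite{HKP} for time-fractional equations. They bounded the parabolic sharp function of the highest derivative by a maximal function over \emph{all} rectangles. The rectangles that are long in time absorb the memory, so that purely local estimates are not needed. In our problem, rectangles that are wide in space absorb the pressure. No kernel of the solution operator is available here, and we use instead the kernel of a Neumann problem together with a Liouville theorem. We also rely on ideas from other sources. The use of sharp functions for VMO coefficients is due to Krylov \cite{Kr07}, and the blow-up argument follows Simon \cite{Si}. Nonlocal estimates of the pressure appear in \cite{To}. Liouville theorems for the constant coefficient Stokes system in a half space, where shear flows are the obstruction, were proved in \cite{JSS}.

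We do not treat noise that is transversal to the boundary. Such noise can destroy boundary regularity already for scalar equations \cite{Kr03}. We also make no claim about the integrability of $\pi$.

Section 2 contains the main result. The sharp function estimate is proved in Section 3. In Section 4 we use it to obtain an a priori estimate for \eqref{main}, and in Section 5 we complete the proofs.

We close this section with notation. We write $(Du)^{ij}=D_ju^i$, so that $(b^k\cdot\nabla)u=Du\,b^k$. For a sequence indexed by $k$, $|\cdot|$ is the $\ell_2$-norm. The norm of $L_p(\cO)$ is $\|\cdot\|_p$, and $(\cdot,\cdot)$ is the pairing of $L_2(\cO)$. Sobolev spaces are denoted by $H^m_p$, and $\mathring H^1_p$ is the closure of $C_c^\infty$. Solutions and free terms are extended by zero outside $\cO$. We set $\rho(x)=\operatorname{dist}(x,\partial\cO)$, $f_E=\fint_Ef$, and
$$
\osc_rf=\sup\Big\{\fint_E|f-f_E|\,dx:\ E=\cO\cap B_s(x),\ x\in\cO,\ s\le r\Big\}.
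$$

\section{Main result}

We begin with the function spaces. For $1<s<\infty$ let
$$
V_s=\{v\in\mathring H^1_s(\cO)^d:\Div v=0\},
$$
and let $L_{s,\sigma}$ consist of the fields in $L_s(\cO)^d$ whose zero extension is solenoidal in $\R^d$. Let $P$ be the Helmholtz projection onto $L_{s,\sigma}$.

\begin{remark}\label{facts}
We use the following classical facts (see \cite[Chapter III]{Ga}). The set $C^\infty_{c,\sigma}$ of solenoidal fields in $C_c^\infty(\cO)^d$ is dense in $V_s$. The projection $P$ is bounded on $L_s(\cO)$ and, by elliptic regularity, on $H^1_s(\cO)$. In a bounded Lipschitz domain, the Bogovskii operator is a bounded right inverse of $\Div$ from the mean zero functions in $L_s$ to $\mathring H^1_s$. By the Marcinkiewicz--Zygmund theorem these bounds extend to $\ell_2$-valued functions.
\end{remark}

A weight $w$ on $\R$ belongs to $A_s$ if $[w]_s:=\sup_Iw_I\big((w^{-1/(s-1)})_I\big)^{s-1}<\infty$, where $I$ runs over the bounded intervals. Let $(\Omega,\mathcal F,\mathcal F_t,\mathbb P)$ satisfy the usual conditions, let the $W^k$ be Wiener processes relative to $\mathcal F_t$, and let $\mathcal P$ be the predictable $\sigma$-field. For $p,q\in(2,\infty)$, $w\in A_{q/2}$ and $T\le\infty$, put
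$$
\bL(T)=L_q\big(\Omega\times(0,T),\mathcal P,w\,d\mathbb P\,dt;L_p(\cO)\big).
$$
The same symbol is used for matrix-valued and $\ell_2$-valued functions.

\begin{assumption}\label{ass}
The linear maps $A(\omega,t,x)$ on $\R^{d\times d}$ and the vectors $b^k(\omega,t,x)$ are $\mathcal P\otimes\mathcal B(\overline\cO)$-measurable. There are $\nu\in(0,1]$, $K\ge1$ and a nondecreasing function $\kappa$ with $\kappa(0+)=0$ such that for all $(\omega,t)$:

(i) $|A|+|b|\le K$, and $A\xi:\xi-\frac12\sum_k|\xi b^k|^2\ge\nu|\xi|^2$ for $\xi\in\R^{d\times d}$;

(ii) $\osc_rA(t)\le\kappa(r)$ and $|b(t,x)-b(t,y)|\le\kappa(|x-y|)$;

(iii) $b^k\cdot n=0$ on $\partial\cO$ for all $k$, where $n$ is the unit normal.
\end{assumption}

\begin{definition}
A predictable $V_p$-valued process $u$ with $Du\in\bL(T)$ is a solution of \eqref{main} on $(0,T)$ if, for each $\phi\in C^\infty_{c,\sigma}$ and almost all $(\omega,t)$,
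\begin{equation}\label{weak}
(u(t),\phi)=-\int_0^t(ADu+F,D\phi)\,ds+\sum_k\int_0^t(Du\,b^k+g^k,\phi)\,dW^k_s .
\end{equation}
\end{definition}

\begin{remark}\label{var}
H\"older's inequality gives, for $T<\infty$,
\begin{equation}\label{holder}
\int_0^Tw\,dt\,\Big(\int_0^T|f|^2dt\Big)^{q/2}\le[w]_{q/2}\,T^{q/2}\int_0^T|f|^qw\,dt .
\end{equation}
Hence a solution is also a variational solution in the triple $V_2\subset L_{2,\sigma}\subset V_2^*$. By \cite{KR} it is unique, it has a version that is continuous in $L_2$, and It\^o's formula holds for $\|u\|_2^2$.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm}
Let $p,q\in(2,\infty)$, $w\in A_{q/2}$ and $T<\infty$, and let Assumption \ref{ass} hold. Then for all $F,g\in\bL(T)$, system \eqref{main} has a unique solution on $(0,T)$, and
\begin{equation}\label{mainest}
\|Du\|_{\bL(T)}\le N\big(\|F\|_{\bL(T)}+\|g\|_{\bL(T)}\big),
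\end{equation}
where $N=N(\cO,p,q,[w]_{q/2},\nu,K,\kappa,T)$.
\end{theorem}

The Navier--Stokes equations with initial value $u_0$ are obtained by taking $F=-u\otimes u$ and $g=0$, and adding $(u_0,\phi)$ to the right side of \eqref{weak}. A \emph{local solution} $(u,\tau)$ consists of a finite stopping time $\tau$ and an adapted process $u$, with paths in $C([0,\tau]\times\overline\cO)\cap L_2(0,\tau;V_2)$, which satisfies these equations for $t\le\tau$.

\begin{corollary}\label{NS}
Let Assumption \ref{ass} hold, $p>d$ and $u_0\in V_p$. Then there are a process $u$ and positive stopping times $\tau_n\uparrow\tau^*$ such that each $(u,\tau_n)$ is a local solution, $u\in L_q(0,\tau_n;V_p)$ a.s.\ for all $q<\infty$, and
$$
\sup_{t<\tau^*}\|u(t)\|_\infty=\infty\quad\text{a.s. on }\{\tau^*<\infty\}.
$$
Any two local solutions agree up to the smaller of their stopping times.
\end{corollary}

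Both results also hold for the Stratonovich form of the equations, with no restriction on the size of $b$; see Remark \ref{strat}.

\section{Sharp function estimates}

Nothing in this section is random. Fix $p,q,w$ as in Theorem \ref{thm}, and set
$$
X=L_q(\R,w\,dt;L_p(\R^d)),\qquad \sigma=\frac1{2p},\qquad\beta=\frac12-\frac\sigma4 .
$$
We consider $V_p$-valued functions $v$ such that $Dv\in X$ and
\begin{equation}\label{det}
\frac d{dt}(Mv,\phi)+(ADv+F,D\phi)=0\quad\text{in }\mathcal D'(\R),\qquad\phi\in V_2 .
\end{equation}
Here $F\in X$, and $A$ is measurable and satisfies
\begin{equation}\label{detA}
|A|\le K,\qquad A\xi:\xi\ge\nu|\xi|^2,\qquad\osc_rA(t)\le\kappa(r).
\end{equation}
The matrix $M(t,x)$ is measurable and symmetric. For some $\gamma\le1/2$ and some measurable function $\Xi$, it satisfies
\begin{equation}\label{detM}
\|M(t)-I\|_{C^2(\overline\cO)}\le\gamma,\qquad
\|M(t+\tau)-M(t)\|_{C^1(\overline\cO)}\le\Xi(t)\tau^\beta\quad(0<\tau\le1).
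\end{equation}
It is essential for us that $\beta<1/2$. The goal of this section is the next theorem.

\begin{theorem}\label{detthm}
There are $\gamma>0$ and $N$, depending only on $\cO,p,q,[w]_{q/2},\nu,K$ and $\kappa$, such that \eqref{det}--\eqref{detM} imply
$$
\|Dv\|_X\le N\big(\|F\|_X+\|v\|_X+\|\Xi\,Dv\|_X\big).
$$
\end{theorem}

Let $\cM_t$ and $\cM_x$ be the Hardy--Littlewood maximal operators in $t$ and in $x$, and put
$$
\bM_sf=(\cM_t\cM_x|f|^s)^{1/s}.
$$
Since the Muckenhoupt condition is open, we can fix $p_0\in(2,p\wedge q)$ with $w\in A_{q/p_0}$. By the weighted vector-valued maximal theorem \cite{AJ}, $\bM_s$ is bounded on $X$ for $1\le s\le p_0$.

Equation \eqref{det} involves only solenoidal test functions. The first two lemmas show that it controls the time oscillation of every local average of $v$. The field $\Phi$ below is built with a boundary layer corrector in the spirit of Kato \cite{Ka}.

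\begin{lemma}\label{static}
There is $r_0=r_0(\cO)\le1/2$ with the following property. Let $M=M(x)$ be symmetric with $\|M-I\|_{C^2}\le1/2$. Let $0<\delta\le r\le r_0$, $B_{2r}(x_0)\subset\cO$ and $\phi\in C_c^\infty(B_1)^d$. Put
$$
\phi_r(x)=r^{-d}\phi((x-x_0)/r),\qquad R(x)=r+|x-x_0|.
$$
Then there are $h\in L_{2,\sigma}$ and $\Phi\in V_2$ such that $(Mv,h)=(v,\phi_r)$ for all $v\in V_2$, $\Phi=h$ on $\{\rho>3\delta\}$, and
\begin{gather}
|h|+R|Dh|\le N\Big(\Big|\int\phi\Big|+\frac rR\Big)R^{-d},\label{hbound}\\
\int_\cO\big(|h-\Phi|^2+\delta^2|D\Phi|^2\big)R^{d+1/2}dx\le N\delta r^{-1/2},\label{Phibound}
\end{gather}
where $N=N(\cO,\phi)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\psi\in H^1_2(\cO)$ solve the conormal problem which says that
$$
h:=M^{-1}(\phi_r-\nabla\psi)
$$
is orthogonal to all gradients. Then $h\in L_{2,\sigma}$, $(Mv,h)=(v,\phi_r)$, and $\|\nabla\psi\|_2\le Nr^{-d/2}$. Schauder estimates at scale $r$ give \eqref{hbound} for $|x-x_0|\le4r$.

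If $\psi'$ solves the homogeneous conormal problem in $\cO\cap B_s(y)$, where $y\in\cO$ and $s\le\operatorname{diam}\cO$, then Schauder estimates also give
\begin{equation}\label{schauder}
|\nabla\psi'|+s|D^2\psi'|\le Ns^{-d/2}\|\nabla\psi'\|_{L_2(\cO\cap B_s(y))}\quad\text{in }\cO\cap B_{s/2}(y).
\end{equation}
Let $x\in\cO$ with $|x-x_0|=2s>4r$. Given $f\in L_2$ vanishing in $B_s(x_0)$, choose $\psi'$ so that $M^{-1}\nabla\psi'-f$ is orthogonal to gradients. By \eqref{schauder} with $y=x_0$,
$$
|(\nabla\psi,f)|=|(\phi_r,M^{-1}\nabla\psi')|\le N\Big(\Big|\int\phi\Big|+\frac rs\Big)s^{-d/2}\|f\|_2 .
$$
This bounds $\nabla\psi$ in $L_2(\cO\setminus B_s(x_0))$. Applying \eqref{schauder} to $\psi$ with $y=x$, we obtain \eqref{hbound}.

\textbf{Step 2.} Take a maximal $\delta$-separated set $\{y_j\}\subset\partial\cO$. Take $\theta_j\in C_c^\infty(B_{3\delta}(y_j))$ with $|\theta_j|+\delta|\nabla\theta_j|\le N$ and $\sum_j\theta_j=1$ on $\{\rho\le\delta\}$. If $r_0$ is small, each set $U_j=\cO\cap B_{3\delta}(y_j)$ is star-shaped with respect to a ball of radius $\delta/2$. Since $(h,\nabla\theta_j)=0$, there is $E_j\in\mathring H^1_2(U_j)^d$ with
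$$
\Div E_j=h\cdot\nabla\theta_j,\qquad\|E_j\|_2+\delta\|DE_j\|_2\le N\|h\|_{L_2(U_j)} .
$$
Then $\Phi=h-\sum_j(\theta_jh-E_j)$ belongs to $V_2$. The sets $U_j$ have bounded overlap, and $R$ is comparable to a constant on each of them. So the left side of \eqref{Phibound} is at most
$$
N\int_{\rho\le3\delta}R^{-d+1/2}dx+N\delta^2\int R^{-d-3/2}dx\le N\delta r^{-1/2}.
$$
Here we used $|\{\rho\le3\delta\}\cap B_s(x_0)|\le N\delta s^{d-1}$ and $\delta\le r$.
\end{proof}

\begin{lemma}\label{time}
Assume \eqref{det}--\eqref{detM}. Let $r,x_0,\phi$ be as in Lemma \ref{static}, and put $m(t)=(v(t),\phi_r)$. Let $z=(t_0,x)$ with $|x-x_0|\le\Lambda r$, and let $0<\tau\le r^2\wedge L$. Then
$$
\Big(\fint_{t_0-L}^{t_0+L}|m(t+\tau)-m(t)|^2dt\Big)^{1/2}
\le N\tau^{3/4}r^{-1/2}\,\bM_2(|Dv|+|F|)(z)+N\tau^\beta|\log r|\,J,
$$
where $J=\bM_2(\Xi v)(z)$ and $N=N(\cO,K,\phi,\Lambda)$. If $\int\phi=0$, the same holds with $J=r\,\bM_2(\Xi|v|+\Xi|Dv|)(z)$.
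\end{lemma}

\begin{proof}
Outside one null set of times, the integrated form of \eqref{det} holds for all test functions in $V_2$. Fix $t$ such that $t$ and $t+\tau$ lie outside this set. Apply Lemma \ref{static} with the matrix $M(t+\tau)$ and with $\delta=\sqrt\tau$. Setting
$$
f_1=(Mv)(t+\tau)-(Mv)(t),\qquad f_2=(M(t+\tau)-M(t))v(t),
$$
we have
$$
m(t+\tau)-m(t)=(f_1-f_2,h)=-\int_t^{t+\tau}(ADv+F,D\Phi)\,ds+(f_1,h-\Phi)-(f_2,h).
$$
For any $G$ we have $r^{1/2}\int|G|^2R^{-d-1/2}\le N\cM_x|G|^2(x)$. Integration along normals gives
$$
\int_{\rho\le3\delta}|v|^2R^{-d-1/2}\le N\delta^2\int|Dv|^2R^{-d-1/2}.
$$
Put $a(s)^2=\cM_x(|Dv|+|F|)^2(s,x)$. By \eqref{Phibound} and the Cauchy--Schwarz inequality, the first two terms are bounded by
$$
N\delta^{3/2}r^{-1/2}\Big(\fint_t^{t+\tau}a\,ds+a(t)+a(t+\tau)\Big).
$$

For the third term, we sum \eqref{hbound} over at most $N|\log r|$ dyadic annuli. This gives $|(f_2,h)|\le N|\log r|\,\cM_xf_2(x)$. Now suppose that $\int\phi=0$. We have $\int h=0$, because constant vectors are gradients. Hence, by \eqref{hbound} and Poincar\'e's inequality,
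$$
|(f_2,h)|\le Nr\int_\cO|f_2-(f_2)_{B_r(x_0)}|\,R^{-d-1}\le Nr|\log r|\,\cM_x(Df_2)(x).
$$
It remains to use \eqref{detM} and to take the quadratic mean in $t$.
\end{proof}

In the next three lemmas, $\bar A=\bar A(t)$ satisfies \eqref{detA} and does not depend on $x$. The first of them will give strong convergence of gradients. A hat denotes the Fourier transform in $x$.

\begin{lemma}\label{interior}
Let $Q$ be the product of a bounded interval and a ball, let $\zeta\in C_c^\infty(Q)$, and let $U,DU,G\in L_2(Q)$. Suppose that $U_t-\Div(\bar ADU+G)$ annihilates the solenoidal fields in $C_c^\infty(Q)^d$. Put
$$
e_1=\big\||G|+|\Div U|\big\|_{L_2(Q)},\qquad e_2=\big\||G|+|U|+|DU|\big\|_{L_2(Q)}.
$$
Then for $\lambda\ge1$,
$$
\big\||\xi|\,\widehat{\zeta U}\big\|_{L_2(\R\times\{|\xi|>\lambda\})}\le N(d,\nu,K,\zeta)\,(e_1+\lambda^{-1}e_2).
$$
\end{lemma}

\begin{proof}
We work in $\R\times\{|\xi|>1\}$, and write $O_i$ for any function whose $L_2$-norm there is at most $Ne_i$. Let $(\curl U)^{ij}=D_jU^i-D_iU^j$ and $\Pi=I-|\xi|^{-2}\xi\otimes\xi$. Thus $\Pi$ is the symbol of $\Delta^{-1}\Div\curl$. Put
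$$
Y=\zeta U,\qquad Z=\Delta^{-1}\Div(\zeta\curl U).
$$
Then $\xi\cdot\hat Z=0$. Since $U\otimes\nabla\zeta$ has one derivative in $L_2$, we have $\hat Z=\Pi\hat Y+|\xi|^{-2}O_2$ and $\xi\cdot\hat Y=O_1+|\xi|^{-1}O_2$. Therefore
\begin{equation}\label{YZ}
|\xi|(\hat Z-\hat Y)=O_1+|\xi|^{-1}O_2 .
\end{equation}
By assumption, $\curl(U_t-\Div(\bar ADU+G))=0$. Multiply this by $\zeta$, move $\zeta$ inside the derivatives, and apply $\Delta^{-1}\Div$. Using \eqref{YZ}, we get
$$
\hat Z_t=-\Pi\big(\bar A(\hat Z\otimes\xi)\xi\big)+|\xi|O_1+O_2 .
$$
Take the scalar product with $\hat Z$ and integrate over $\R\times\{|\xi|>\lambda\}$. By ellipticity, the $L_2$-norm of $|\xi|\hat Z$ on this set is at most $N(e_1+\lambda^{-1}e_2)$. Another use of \eqref{YZ} finishes the proof.
\end{proof}

In a half space we write $x=(x',y)$ and $\phi=(\phi',\phi^d)$. For $\xi\in\R^{d-1}$ let $\nabla_\xi=(i\xi,D_y)$. Let $\cW$ be the space of complex-valued $f\in L_2(\R;H^2_2\cap\mathring H^1_2(\R_+))$ with $f_t\in L_2(\R\times\R_+)$, and put
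$$
\mathcal X=\{(\phi,\pi):\phi\in\cW^d,\ D_y\phi^d\in\cW,\ \pi\in L_2(\R;H^1_2(\R_+))\},
\qquad\mathcal Y=L_2(\R\times\R_+)^d\times\cW .
$$
Note that these spaces do not depend on $\xi$.

\begin{lemma}\label{fiber}
For $\xi\ne0$, the operator
$$
\cL_\xi(\phi,\pi)=\big(\phi_t-\nabla_\xi\cdot(\bar A\nabla_\xi\phi)+\nabla_\xi\pi,\ \nabla_\xi\cdot\phi\big)
$$
is an isomorphism of $\mathcal X$ onto $\mathcal Y$.
\end{lemma}

\begin{proof}
Here $N$ may depend on $\xi$, and $\|\cdot\|$ is the norm of $L_2(\R\times\R_+)$. Consider $\cL_\xi(\phi,\pi)=(f,g)$. After subtracting $(-i\xi|\xi|^{-2}g,0)$ from $\phi$, we may assume $g=0$. Then $D_y\phi^d=-i\xi\cdot\phi'$, and both $\phi$ and $\phi_t$ are orthogonal to $\nabla_\xi H^1_2(\R_+)$.

\textbf{Step 1.} We prove an a priori estimate. Testing with $\phi$ gives
$$
\|\phi\|+\|D_y\phi\|+\|D_y^2\phi^d\|\le N\|f\|.
$$
For each $t$, solve $|\xi|^2\eta-D_y^2\eta=\pi$ with $D_y\eta|_{y=0}=0$, so that the $H^2_2$-norm of $\eta$ is bounded by the $L_2$-norm of $\pi$. Test with $\nabla_\xi\eta$ and integrate the viscous term by parts once. For any $\ep>0$ we obtain
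$$
\|\pi\|\le N\|f\|+N\|D_y\phi(\cdot,0)\|_{L_2(\R)}\le\ep\|D_y^2\phi\|+N_\ep\|f\| .
$$
Define $a^{ij}(t)=\bar A(e_j\otimes e_d):(e_i\otimes e_d)$ for $i,j<d$, so that $a\eta\cdot\eta\ge\nu|\eta|^2$. The first $d-1$ equations give $\|\phi'_t-aD_y^2\phi'\|\le N(\|f\|+\|\pi\|)$. Testing with $-D_y^2\phi'$ and choosing $\ep$ small, we get $\|D_y^2\phi\|\le N\|f\|$. The equation now bounds $\phi_t+\nabla_\xi\pi$, and hence each of these two orthogonal terms.

\textbf{Step 2.} By the method of continuity, it suffices to prove solvability for $\bar A=I$. The Fourier transform in $t$ and the Lax--Milgram lemma give a weak solution $\phi\in L_2(\R;\mathring H^1_2)$ with $\nabla_\xi\cdot\phi=0$ and $\phi_t\in L_2$. Let
$$
G=f-\phi_t-(|\xi|^2-D_y^2)\phi.
$$
For $\eta\in C_c^\infty(\R_+)$ and $e\perp\xi$, this distribution annihilates $(\eta e,0)$ and $(i\xi|\xi|^{-2}D_y\eta,\eta)$. So $G=\nabla_\xi\pi$, where $\pi=-i|\xi|^{-2}\xi\cdot G'$ belongs to $L_2(\R;H^{-1}_2)$. Also $D_y\pi=G^d\in L_2$. Therefore $\pi\in L_2(\R;H^1_2)$, and then $D_y^2\phi'\in L_2$.
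\end{proof}

\begin{lemma}\label{liouville}
Let $\Sigma$ be $\R^d$ or $\{y>0\}$. Let $v\in L_{2,\rm loc}(\R;H^1_{2,\rm loc}(\R^d))$ be solenoidal and vanish outside $\R\times\Sigma$. Assume that
\begin{gather}
\int_{-L}^L\int_{B_R}|Dv|^2\le NLR^d\qquad(L,R\ge1),\label{growth}\\
\iint(v\cdot\phi_t-\bar ADv:D\phi)=0\quad\text{for solenoidal }\phi\in C_c^\infty(\R\times\Sigma)^d.\label{limeq}
\end{gather}
For $\varphi\in C_c^\infty(B_1(3e_d))^d$ put $m_R(t)=\int v(t,Rx)\cdot\varphi(x)\,dx$. Assume also that for each $\tau>0$,
\begin{equation}\label{farfield}
m_R(\cdot+\tau)-m_R\to0\quad\text{in }L_{2,\rm loc}(\R)\text{ as }R\to\infty.
\end{equation}
If $\Sigma=\R^d$, this is required only when $\int\varphi=0$. Then $Dv$ is constant in $\R\times\Sigma$.
\end{lemma}

\begin{proof}
If $\Sigma=\R^d$, we subtract from $v(t)$ its mean over $B_1$, which does not affect the hypotheses. In both cases the norm of $v$ in $L_2((-L,L)\times B_R)$ then grows at most polynomially. Call a function \emph{decaying} if its product with every polynomial in $(t,x)$ lies in $L_2(\R\times\Sigma)$.

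\textbf{Step 1.} Suppose that $\phi$ is solenoidal, vanishes on $\partial\Sigma$, and satisfies
\begin{equation}\label{adjoint}
-\phi_t-\Div(\bar A^*D\phi)+\nabla\pi=f,
\end{equation}
where $\phi,\phi_t,D\phi,D^2\phi,\pi,\nabla\pi$ are decaying. Suppose also that the Fourier transform of $\phi$ in $x$ (in $x'$, for the half space) is supported in a compact set not containing $0$. We claim that $\iint v\cdot f=0$.

By integration by parts, it suffices to prove \eqref{limeq} for this $\phi$. Let $J_j$ be the multiplier $-i\xi_j|\xi|^{-2}$ in the transformed variables, with $J_d=0$ for the half space. The matrix $\Theta^{ij}=J_j\phi^i-J_i\phi^j$ is antisymmetric and $\Div\Theta=\phi$. It vanishes on $\partial\Sigma$ and decays in the same way as $\phi$. Extend $\Theta$ by zero, shift it into $\Sigma$, mollify it, and cut it off at infinity. The divergences of the resulting matrices are admissible in \eqref{limeq}. They approximate $\phi$, together with $\phi_t$ and $D\phi$, in every polynomially weighted $L_2$-space. This proves the claim.

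\textbf{Step 2.} Let $\Sigma=\R^d$ and $\hat f\in C_c^\infty(\R\times(\R^d\setminus\{0\}))^d$. After the Fourier transform and projection by $\Pi$, \eqref{adjoint} is a dissipative system of ordinary differential equations. Solve it backward, with $\hat\phi=0$ for large $t$. The solution and its $\xi$-derivatives decay exponentially as $t\to-\infty$, so Step 1 applies. It follows that $\int\eta(t)Dv(t,\cdot)\,dt$ is a polynomial for every $\eta\in C_c^\infty(\R)$. By \eqref{growth} this polynomial is constant. Thus $Dv=B(t)$. If $\int\varphi=0$, then $m_R=R\,B:\int\varphi\otimes x\,dx$. So $B$ is constant by \eqref{farfield}.

\textbf{Step 3.} Let $\Sigma=\{y>0\}$ and $f=f_0(t,y)f_1(x')$. Here $f_0\in C_c^\infty(\R\times\R_+)^d$, and the Fourier transform $\hat f_1$ lies in $C_c^\infty(\R^{d-1}\setminus\{0\})$. Reversing time, we see that Lemma \ref{fiber} holds for the operators $\cL'_\xi$ associated with \eqref{adjoint}.

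Let $\varrho=\sqrt{1+t^2}+y$. The bounded operators $e^{\mu\varrho}\cL'_\xi e^{-\mu\varrho}:\mathcal X\to\mathcal Y$ depend polynomially on $(\xi,\mu)$. So for a small $\mu>0$ they are invertible for $\xi$ near the support of $\hat f_1$, and their inverses are smooth in $\xi$. Hence $e^{\mu\varrho}\hat f_1(\xi)(\cL'_\xi)^{-1}(f_0,0)$ is a smooth, compactly supported, $\mathcal X$-valued function of $\xi$. Inverting the Fourier transform, we obtain a pair $(\phi,\pi)$ as in Step 1.

Consequently $\iint f_0\cdot D_yv\,dt\,dy$ is a polynomial in $x'$. If its degree is $k$, then $2k+d-1\le d$ by \eqref{growth}, so $k=0$. Since $v$ vanishes on $\partial\Sigma$ and is solenoidal, we conclude that $v=(v'(t,y),0)$.

\textbf{Step 4.} By \eqref{limeq}, $v_t-\Div(\bar ADv)$ is curl-free in $\R\times\Sigma$. With $a$ as in the proof of Lemma \ref{fiber}, this means that
$$
v'_t-a(t)D_y^2v'=\dot G(t)
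$$
for a distribution $G$ of $t$ alone. Take $\varphi=\varphi_0e_i$, where $i<d$ and $\int\varphi_0=1$. By \eqref{growth}, $\dot m_R-\dot G^i=O(R^{-1})$ in $L_{2,\rm loc}$. So \eqref{farfield} gives $G(\cdot+\tau)=G$ for all $\tau$, that is, $\dot G=0$. The odd extension of $v'$ therefore solves $v'_t=aD^2_yv'$ in $\R^2$. The Fourier argument of Step 2, without $\Pi$, shows that $D_yv'$ does not depend on $y$. Thus $v'=yB(t)$, and the equation gives $\dot B=0$.
\end{proof}

For $z=(t,x)\in\R\times\cO$ define
$$
Q_r(z)=(t-r^2,t+r^2)\times(\cO\cap B_r(x)),\qquad
f^\#_r(z)=\sup_{0<s\le r}\fint_{Q_s(z)}|f-f_{Q_s(z)}| .
$$
We can now prove the sharp function estimate.

\begin{theorem}\label{sharp}
For each $\ep>0$ there are $\gamma,r_1>0$ and $N$, depending only on $\ep,\cO,p,p_0,\nu,K$ and $\kappa$, such that \eqref{det}--\eqref{detM} imply
$$
(Dv)^\#_{r_1}\le\ep\,\bM_{p_0}Dv+NS\quad\text{in }\R\times\cO,
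$$
where $S=\bM_{p_0}(|F|+|v|+\Xi|Dv|)+\rho^{-\sigma}\,\bM_{p_0}(\Xi v)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose that the assertion is false. Then for each $n\ge2$ there are $v,F,A,M,\Xi$ (depending on $n$) with $\gamma=1/n$, a point $z_n=(t_n,x_n)$ and a radius $r_n\le1/n$ such that, after normalization,
\begin{equation}\label{contra}
\fint_{Q_{r_n}(z_n)}|Dv-(Dv)_{Q_{r_n}(z_n)}|=1,\qquad\bM_{p_0}Dv(z_n)\le\frac1\ep,\qquad S(z_n)\le\frac1n .
\end{equation}
Let $F_n,A_n,M_n$ be the compositions of $F,A,M$ with $(t,x)\mapsto(t_n+r_n^2t,x_n+r_nx)$, and let $\cO_n=(\cO-x_n)/r_n$. Passing to a subsequence, we are in one of two cases.

In the \emph{boundary case}, $\rho(x_n)/r_n$ is bounded and $\cO_n$ converges locally to a half space $\Sigma$. In the \emph{interior case}, $\rho(x_n)/r_n\to\infty$, and we put $\Sigma=\R^d$. Define
$$
v_n(t,x)=r_n^{-1}v(t_n+r_n^2t,x_n+r_nx)-c_n(t).
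$$
In the boundary case we take $c_n=0$. In the interior case we fix $\varphi_0\in C_c^\infty(B_1)$ with unit integral, and choose $c_n$ so that $\int v_n\varphi_0\,dx=0$.

By \eqref{contra}, the mean of $|Dv_n|^{p_0}$ over $(-L,L)\times B_R$ is at most $\ep^{-p_0}$ for all $L,R$. Also $F_n\to0$ and $r_nc_n\to0$ in $L_{2,\rm loc}$. By Poincar\'e's inequality we may assume that $v_n\rightharpoonup v_\infty$ in $L_{2,\rm loc}(\R;H^1_{2,\rm loc})$. The limit is solenoidal, vanishes outside $\R\times\Sigma$, and satisfies \eqref{growth}.

\textbf{Step 2.} Let $\overline{B_{2R}(y)}\subset\Sigma$, $|y|\le\Lambda R$ and $\phi\in C_c^\infty(B_1)^d$. In the interior case assume that $\int\phi=0$. Put $m^{(n)}(t)=\int v_n(t,y+Rx)\cdot\phi(x)\,dx$. We apply Lemma \ref{time} with $r=r_nR$, $x_0=x_n+r_ny$ and $z=z_n$. For $\tau\le R^2\wedge L$ it gives
\begin{equation}\label{scaled}
\Big(\fint_{-L}^L|m^{(n)}(t+\tau)-m^{(n)}(t)|^2dt\Big)^{1/2}
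\le N\tau^{3/4}R^{-1/2}+N\tau^\beta r_n^{-\sigma/2}|\log(r_nR)|\,J_n ,
\end{equation}
with $N$ independent of $n,R,L,\tau$. By \eqref{contra}, $J_n\le\rho(x_n)^\sigma\le Nr_n^\sigma$ in the boundary case, and $J_n\le Nr_nR$ in the interior case. So the coefficient of $\tau^\beta$ tends to zero as $n\to\infty$.

It follows that $t\mapsto\int v_n\cdot\phi\,dx$ is precompact in $L_{2,\rm loc}(\R)$ for every $\phi\in C_c^\infty(\Sigma)^d$. To see this, use a partition of unity in the boundary case, and replace $\phi$ by $\phi-\varphi_0\int\phi$ in the interior case. Together with the bound on $Dv_n$, this yields $v_n\to v_\infty$ in $L_{2,\rm loc}(\R\times\Sigma)$.

Now let $n\to\infty$ and then $R\to\infty$ in \eqref{scaled}. We find that $v_\infty$ satisfies \eqref{farfield}, after a rigid motion that puts $\Sigma$ in standard position.

\textbf{Step 3.} Let $\bar A_n(t)$ be the mean of $A_n(t)$ over $\cO_n\cap B_1$, and put
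\begin{gather*}
e_n=(M_n-I)v_n+(M_n-M_n(t,0))c_n,\\
G_n=F_n+(A_n-\bar A_n)Dv_n-\bar A_nDe_n .
\end{gather*}
We have $|M_n-I|\le1/n$ and $|DM_n|\le r_n/n$. Hence $e_n$ and $De_n$ tend to zero in $L_{2,\rm loc}(\R\times\Sigma)$. So does $G_n$, because $A_n-\bar A_n$ is bounded and tends to zero locally in measure, and $p_0>2$.

A function of $t$ alone annihilates solenoidal test fields. Therefore $U=v_n+e_n$ satisfies the hypothesis of Lemma \ref{interior}, with $\bar A_n$ and $G_n$, in any $Q\Subset\R\times\Sigma$ for large $n$. Note that $\Div U=\Div e_n$. Thus the part of $D(\zeta v_n)$ with frequencies above $\lambda$ has $L_2$-norm at most $N/\lambda+o(1)$. The remaining part converges by Step 2. Hence $Dv_n\to Dv_\infty$ in $L_{2,\rm loc}(\R\times\Sigma)$. By the $L_{p_0}$-bound, the convergence holds in $L_{2,\rm loc}(\R^{d+1})$.

Let $\bar A$ be a weak$^*$ limit point of $\bar A_n$. By the strong convergence, $v_\infty$ satisfies \eqref{limeq}, and the mean oscillation of $Dv_\infty$ over $(-1,1)\times(\Sigma\cap B_1)$ equals $1$. This contradicts Lemma \ref{liouville}.
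\end{proof}

\begin{proof}[Proof of Theorem \ref{detthm}]
With the balls $Q_r(z)$, the set $\R\times\cO$ is a space of homogeneous type of infinite measure. The Fefferman--Stein theorem in the form \cite[Corollary 2.7]{DK} gives
$$
\|Dv\|_X\le N\|(Dv)^\#_\infty\|_X .
$$
To treat radii larger than $r_1\le1$, take $\varphi\in C_c^\infty(\cO\cap B_{r_1}(x))$ with unit integral and $|\varphi|+r_1|D\varphi|\le Nr_1^{-d}$. Compare the mean of $Dv$ over $Q_{r_1}(z)$ with its mean against $\varphi$, and integrate by parts. This gives
$$
\fint_{Q_{r_1}(z)}|Dv|\le N(Dv)^\#_{r_1}(z)+Nr_1^{-1}\bM_1v(z).
$$
For $r>r_1$, the mean of $|Dv|$ over $Q_r$ is at most $N$ times the mean of the left side over the concentric $Q_{2r}$. It is therefore bounded by $N\bM_1$ of the right side. Hence
$$
\|Dv\|_X\le N_1\|(Dv)^\#_{r_1}\|_X+N_1r_1^{-1}\|v\|_X,
$$
where $N_1$ does not depend on $r_1$. We apply Theorem \ref{sharp} with $\ep$ so small that the term $\ep\bM_{p_0}Dv$ is absorbed on the left. Finally, $\rho^{-\sigma p}=\rho^{-1/2}$ is an $A_1$ weight on $\R^d$. So the weighted maximal theorem and Hardy's inequality give
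$$
\|\rho^{-\sigma}\bM_{p_0}(\Xi v)\|_X\le N\|\Xi\rho^{-\sigma}v\|_X\le N\|\Xi\,Dv\|_X .
$$
This bounds $\|S\|_X$ as required.
\end{proof}

\section{An a priori estimate for the stochastic system}

In this section Assumption \ref{ass} is in force, and $\|\cdot\|$ is the norm of $\bL(\infty)$. For a real process $\ell$ we put $\|\ell\|^q=\E\int_0^\infty|\ell|^qw\,dt$. Constants $N_0$ depend only on $\cO,p,q,[w]_{q/2},\nu,K,\kappa$. Constants $N_\ep$ may also depend on $\ep$.

Let $\|f\|_{-1}$ be the norm of $f$ in the dual of $H^1_{p'}(\cO)$, or of $H^1_{p'}(\cO;\ell_2)$. No boundary condition is imposed on the test functions, so $P$ is bounded for this norm by Remark \ref{facts}. By solving a Dirichlet problem, we can write $f=\Div F$ in $\cO$, with $F$ linear in $f$ and $\|F\|_p\le N_0\|f\|_{-1}$.

\begin{lemma}\label{approx}
For each $\ep\in(0,1)$ there is a predictable $\tilde b=(\tilde b^k)$, smooth in $x\in\R^d$ and supported in a fixed ball, with the following properties. All its $x$-derivatives are bounded in $\ell_2$ uniformly in $(\omega,t)$, $|b-\tilde b|\le\ep$ in $\cO$, and $\tilde b^k\cdot n=0$ on $\partial\cO$. Moreover, for $u\in V_p$,
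\begin{equation}\label{lower}
\begin{gathered}
\|Du\,b\|_{-1}\le\ep\|Du\|_p+N_\ep\|u\|_p,\\
|(Du\,b,u)|\le\ep\|Du\|_2\|u\|_2+N_\ep\|u\|_2^2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Take a fine partition of unity $\{\theta_i\}$ on $\overline\cO$ and points $x_i\in\overline\cO\cap\operatorname{supp}\theta_i$, so that $b_1=\sum_i\theta_i\,b(t,x_i)$ is within $\ep/4$ of $b$. Extend $n$ smoothly as a unit field. In a thin neighborhood of $\partial\cO$ we have $|b_1\cdot n|\le\ep/2$. Put $\tilde b=b_1-\chi(b_1\cdot n)n$, where $\chi$ is a cutoff supported in that neighborhood and equal to $1$ on $\partial\cO$. For \eqref{lower}, write $b=\tilde b+(b-\tilde b)$ and integrate by parts in the terms with $\tilde b$.
\end{proof}

The next lemma produces a solenoidal no-slip field with a prescribed martingale part and \emph{no pressure}. A pressure would be harmful, since a gradient multiplied by $M$ is no longer a gradient. Inequality \eqref{LP} below is a variant of Krylov's parabolic Littlewood--Paley inequality \cite{Kr94}, and the duality argument in its proof is as in \cite{NVW12}.

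\begin{lemma}\label{corrector}
There are linear operators $\cS$ and $\cG$, defined for $h=(h^k)\in\bL(\infty)$ with $h^k\in L_{p,\sigma}$, such that $\cS h$ is predictable and $V_p$-valued, $\|D\cS h\|+\|\cG h\|\le N_0\|h\|$, and
$$
(\cS h(t),\psi)=-\int_0^t(\cG h,D\psi)\,ds+\sum_k\int_0^t(h^k,\psi)\,dW^k_s
\quad\text{for all }\psi\in\mathring H^1_2(\cO)^d .
$$
If $h$ vanishes outside a stochastic interval $I$ of length at most $\delta$, then
\begin{equation}\label{short}
\|1_I\cS h\|\le N_0\delta^{1/2}\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Write $\psi_s=s^{-d}\psi(\cdot/s)$. We first show that if $\psi\in C_c^\infty(\R^d)$ and $\int\psi=0$, then
\begin{equation}\label{LP}
\Big\|\Big(\int_0^\infty|\psi_{\sqrt\tau}*h(t-\tau)|^2\frac{d\tau}\tau\Big)^{1/2}\Big\|_X\le N\|h\|_X .
\end{equation}
Let $\Delta_j$, $j\in\mathbb Z$, be the Littlewood--Paley operators in $x$, and let $a_j(\tau)=\min(2^j\sqrt\tau,2^{-j}/\sqrt\tau)$. Then $|\psi_{\sqrt\tau}*\Delta_jh|\le Na_j(\tau)\cM_x\Delta_jh$ and $\sum_ja_j\le N$. So the integral in \eqref{LP} is at most $N\sum_jk_j*_t(\cM_x\Delta_jh)^2$, where $k_j=1_{\tau>0}\,a_j/\tau$. Each $k_j$ decreases on $\R_+$ and has integral $4$. The pairing of this sum with any $f\ge0$ is therefore at most
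$$
N\iint\sum_j(\cM_x\Delta_jh)^2\,\cM_tf\,dx\,dt .
$$
Since $w\in A_{q/2}$, the operator $\cM_t$ is bounded on the dual of $L_{q/2}(w\,dt;L_{p/2})$. Also $\|(\sum_j(\cM_x\Delta_jh)^2)^{1/2}\|_{L_p}\le N\|h\|_{L_p}$. This proves \eqref{LP}.

\textbf{Step 2.} Cover $\overline\cO$ by finitely many small balls $B_i$ such that $U_i=\cO\cap B_i$ is a Lipschitz domain, and such that $\overline{U_i}+sB_i'\subset\cO$ for some ball $B_i'$ and all $s\in(0,1]$. Let $\{\theta_i\}$ be a subordinate partition of unity, and let $\mathcal B_i$ be the Bogovskii operator of $U_i$. Since $(h,\nabla\theta_i)=0$, we may define
$$
h_i=\theta_ih-\mathcal B_i(h\cdot\nabla\theta_i),\qquad h_0=h-\sum_ih_i=\sum_i\mathcal B_i(h\cdot\nabla\theta_i).
$$
Each $h_i^k$ with $i\ge1$ is solenoidal in $\R^d$ and supported in $\overline{U_i}$. Also $h_0^k\in V_p$ and $\|Dh_0\|_p\le N\|h\|_p$.

Choose $\varphi^i\in C_c^\infty(B_i')$ with $\int\varphi^i=1$ and $\int x\varphi^i=0$. Choose a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put
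$$
E(\tau)h=\chi(\tau)\Big(h_0+\sum_i\varphi^i_{\sqrt\tau}*h_i\Big),\qquad
\cS h(t)=\sum_k\int_0^tE(t-s)h^k(s)\,dW^k_s .
$$
Then $E(\tau)$ takes values in $V_p$, and $E(0+)h=h$. The stochastic Fubini theorem, applied with smooth test functions, shows that $\cS h$ has martingale part $\sum_k\int h^kdW^k$ and drift $\sum_k\int_0^tE'(t-s)h^k(s)\,dW^k_s$. We have
$$
D(\varphi^i_{\sqrt\tau})=\tau^{-1/2}(D\varphi^i)_{\sqrt\tau},\qquad
\partial_\tau\varphi^i_{\sqrt\tau}=-\tfrac12\Div\big(\tau^{-1/2}(x\varphi^i)_{\sqrt\tau}\big),
$$
and both $D\varphi^i$ and $x\varphi^i$ have mean zero. Recall from \cite{NVW07} that
$$
\E\Big\|\sum_k\int G^kdW^k\Big\|_p^q\le N\,\E\Big\|\Big(\int|G|^2ds\Big)^{1/2}\Big\|_p^q .
$$
Together with \eqref{LP}, this bounds the terms containing $\tau^{-1/2}$. The remaining terms involve $Dh_0$ or $\chi'$. Their $q$-th moments at time $t$ are at most $N\E(\cM_t\|h\|_p^2(t))^{q/2}$, and $\cM_t$ is bounded on $L_{q/2}(w\,dt)$. Writing the term with $\chi'$ as a divergence, we obtain $\cG$ and the stated bound.

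Finally, on the event $\{t\in I\}$ only $s>t-\delta$ contributes to $\cS h(t)$. Hence $\E\|1_I\cS h(t)\|_p^q\le N\E(\delta\cM_t\|h\|_p^2(t))^{q/2}$, which gives \eqref{short}.
\end{proof}

\begin{proposition}\label{apriori}
If $F,g\in\bL(\infty)$ and $u$ is a solution of \eqref{main} on $(0,\infty)$, then
$$
\|Du\|\le N_0\big(\|F\|+\|g\|+\|u\|\big).
$$
\end{proposition}

\begin{proof}
We shall choose first $\ep$ and then $\eta$, both small. In this proof $N$ may depend on both. Take $\tilde b$ from Lemma \ref{approx}, and set
$$
\ell=\|F\|_p+\|g\|_p+\|u\|_p+\|Du\,b\|_{-1}.
$$

\textbf{Step 1.} We construct moving coordinates and a random partition of unity. Fix an integer $m>d/2+5$, and let $\mathcal H=H^m_2(\R^d)^d$. Consider the equation
\begin{equation}\label{flow}
d\Psi_t=-\sum_k\tilde b^k(t,\Psi_t)\,dW^k_t+\frac12\sum_k(D\tilde b^k\,\tilde b^k)(t,\Psi_t)\,dt
\end{equation}
as an equation for $Y=\Psi-\mathrm{id}$ in $\mathcal H$. On the unit ball of $\mathcal H$ its coefficients are bounded and Lipschitz, with constants $N_\ep$. So it can be solved from $Y=0$ at any stopping time, until $Y$ leaves that ball.

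As long as $\|Y\|_{\mathcal H}\le2\eta$, the map $\Psi_t$ is a diffeomorphism of $\R^d$, and $\Psi_t(\cO)=\cO$. Indeed, let $\varrho$ be a smooth defining function of $\cO$. By tangency, $\tilde b^k\cdot\nabla\varrho$ and $\sum_k(\tilde b^k\cdot\nabla)^2\varrho$ are smooth multiples of $\varrho$. Thus $\varrho(\Psi_t(x))$ solves a linear homogeneous equation and keeps its sign.

Put $\tau_0=0$ and $Y^{-1}=0$. Given $\tau_j$, let $Y^j$ be the solution started at $\tau_j$. Let $\tau_{j+1}$ be the first time after $\tau_j$ at which
$$
Z^j_t=\eta^{-2}\|Y^j_t\|_{\mathcal H}^2+\eta^{-2}\|Y^{j-1}_t-Y^{j-1}_{\tau_j}\|^2_{\mathcal H}+\eta^{-1}(t-\tau_j)
$$
equals $1$. The interval $I_j=(\tau_j,\tau_{j+2}]$ has length at most $2\eta$, and $\|Y^j\|_{\mathcal H}\le2\eta$ on it. The process equal to $j+Z^j$ on $[\tau_j,\tau_{j+1}]$ is an It\^o process with coefficients bounded by $N$. It cannot explode, so $\tau_j\to\infty$ a.s.

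Define $\zeta_j=Z^j$ on $[\tau_j,\tau_{j+1}]$, $\zeta_j=1-Z^{j+1}$ on $[\tau_{j+1},\tau_{j+2}]$, and $\zeta_j=0$ elsewhere, except that $\zeta_0=1$ on $[0,\tau_1]$. Then $\zeta_j$ is continuous, $0\le\zeta_j\le1$ and $\sum_j\zeta_j=1$. Moreover,
$$
d\zeta_j=\alpha^0dt+\sum_k\alpha^kdW^k_t,\qquad|\alpha^0|+|\alpha|\le N1_{I_j}.
$$

\textbf{Step 2.} We change variables. Fix $j$ and write
$$
U=\zeta_ju,\qquad\Theta=\|1_{I_j}Du\|,\qquad\Lambda=\|1_{I_j}\ell\|.
$$
Let $\Psi=\mathrm{id}+Y^j$ on $I_j$, and keep $\Psi$ constant in time before and after $I_j$. For $\phi\in V_2$ we have
$$
d(U,\phi)=\big[-(ADU+\zeta_jF,D\phi)+(f,\phi)\big]dt+\sum_k(G^k,\phi)\,dW^k_t,
$$
where
$$
G^k=DU\,b^k+\zeta_jg^k+\alpha^ku,\qquad f=\alpha^0u+\sum_k\alpha^k(Du\,b^k+g^k).
$$
Note that $\|f\|_{-1}\le N\ell1_{I_j}$.

Let $J=\det D\Psi$. The Piola transform $\mathcal T_t\phi=(J^{-1}D\Psi\,\phi)\circ\Psi^{-1}$ is an isomorphism of $V_p$. Put
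$$
v=\mathcal T_t^{-1}U,\qquad M=J^{-1}D\Psi^TD\Psi .
$$
For $\phi\in C^\infty_{c,\sigma}$ write $\psi(t)=\mathcal T_t\phi$. Then $(U,\psi)=(Mv,\phi)$. Introduce the Lie derivatives
$$
L_k\theta=D\theta\,\tilde b^k+(D\tilde b^k)^T\theta,\qquad
L_k'\psi=D\psi\,\tilde b^k+c^k\psi,\qquad c^k=(\Div\tilde b^k)I-D\tilde b^k .
$$
They satisfy $(L_k'\psi,\theta)=-(\psi,L_k\theta)$, and $L_k'$ preserves solenoidal fields. For smooth $\theta$ put $\Psi^*\theta=D\Psi^T\theta(\Psi)$. On $I_j$, It\^o's formula and \eqref{flow} give
$$
d\Psi^*\theta=-\sum_k\Psi^*(L_k\theta)\,dW^k_t+\frac12\sum_k\Psi^*(L_k^2\theta)\,dt .
$$
Since $(\psi,\theta)=(\phi,\Psi^*\theta)$, it follows that
$$
d\psi=\sum_kL_k'\psi\,dW^k_t+\frac12\sum_k(L_k')^2\psi\,dt\quad\text{on }I_j .
$$
This holds in $V_2$, because $\psi(t)$ is compactly supported in $\cO$ and is bounded in $C^4$. The product rule, which is the polarized form of the It\^o formula in \cite{KR}, now gives
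\begin{align*}
d(U,\psi)={}&\Big[-(ADU+\zeta_jF,D\psi)+(f,\psi)+\sum_k\big(G^k-\tfrac12L_kU,\,D\psi\,\tilde b^k+c^k\psi\big)\Big]dt\\
&+\sum_k(G^k-L_kU,\psi)\,dW^k_t .
\end{align*}
Here $\|G-LU\|_p\le(\ep\|Du\|_p+N\ell)1_{I_j}$ and $\|G\|_{-1}+\|LU\|_{-1}\le N\ell1_{I_j}$. Set
$$
A_0\xi=A\xi-\frac12\sum_k(\xi b^k)\otimes b^k .
$$
The bracket then equals $-(A_0DU+F_0,D\psi)$, where $\|F_0\|\le N_0\ep\Theta+N\Lambda$.

We have $J=1+O(\eta)$ and $(D\psi)\circ\Psi=D\phi+O(\eta)(|D\phi|+|\phi|)$, with constants $N_0$. The same relation holds between $U$ and $v$. After the change of variables we obtain
\begin{equation}\label{lagr}
d(Mv,\phi)=-(A_1Dv+F_1,D\phi)\,dt+\sum_k(g_1^k,\phi)\,dW^k_t,
\end{equation}
where $A_1=A_0(t,\Psi_t(x))$, $g_1^k=\Psi^*(G^k-L_kU)$, and
\begin{equation}\label{F1}
\|F_1\|+\|g_1\|\le N_0(\ep+\eta)\Theta+N\Lambda,\qquad\|g_1\|_{-1}\le N\ell1_{I_j}.
\end{equation}
By Assumption \ref{ass}, $A_1$ satisfies \eqref{detA} with $N_0$ and $N_0\kappa(4r)$ in place of $K$ and $\kappa(r)$. These quantities do not depend on $\ep$ or $\eta$.

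\textbf{Step 3.} We remove the martingale term from \eqref{lagr}. We have $\|M-I\|_{C^2}\le N_0\eta$ and
$$
dM=M^0dt+\sum_kM^kdW^k_t,\qquad\|M^0\|_{C^1}+\|(M^k)_{k\ge1}\|_{C^1(\ell_2)}\le N_\ep1_{I_j}.
$$
Among solenoidal $h\in\bL(\infty)$ vanishing outside $I_j$, consider the equation
$$
h^k=Pg_1^k-P\big((M-I)h^k+M^k\cS h\big).
$$
By \eqref{short}, the last term has norm at most $N_\ep\eta^{1/2}\|h\|$. For small $\eta$ there is therefore a solution, and
\begin{equation}\label{hest}
\|h\|\le N_0\|g_1\|,\qquad\|h-Pg_1\|\le N_\ep\eta^{1/2}\|g_1\| .
\end{equation}
Put $v_1=\cS h$. Lemma \ref{corrector} allows test functions that are not solenoidal, so we may apply the product rule to $(v_1,M\phi)$. We get
\begin{align*}
d(Mv_1,\phi)={}&\Big[-(\cG h,D(M\phi))+\Big(M^0v_1+\sum_kM^kh^k,\phi\Big)\Big]dt\\
&+\sum_k(Mh^k+M^kv_1,\phi)\,dW^k_t .
\end{align*}
By the choice of $h$, the martingale part is the same as in \eqref{lagr}. Extend $v_2=v-v_1$ by zero and $A_1$ by $I$ for $t<0$. Then, almost surely, $v_2$ satisfies \eqref{det} with coefficients $M,A_1$ and a free term $F_2$ such that
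$$
\|F_2\|\le\|F_1\|+N_0\|h\|+N_\ep\|1_{I_j}v_1\|+N_\ep\big\|\|h\|_{-1}\big\| .
$$
Note that $\|h\|_{-1}\le N_0\|g_1\|_{-1}+\|h-Pg_1\|_p$. Hence \eqref{short}, \eqref{F1} and \eqref{hest} give
\begin{equation}\label{F2}
\|F_2\|+\|Dv_1\|+\|v_2\|\le(N_0\ep+N_\ep\eta^{1/2})\Theta+N\Lambda .
\end{equation}

\textbf{Step 4.} Let $\Xi(t)$ be the smallest constant in \eqref{detM}, and fix $\beta'\in(\beta,1/2)$. The matrix $M$ varies only on $I_j$. So $\Xi(t)$ is at most $(2\eta)^{\beta'-\beta}$ times the $\beta'$-H\"older seminorm of $M:[t,t+1]\to C^1$. Also, $M$ is a Lipschitz function of $\Psi-\mathrm{id}$, which is an $\mathcal H$-valued It\^o process with coefficients bounded by $N_\ep$. Kolmogorov's criterion, applied under $\mathbb P(\cdot\,|\Gamma)$ for $\Gamma\in\mathcal F_t$, yields
$$
\E\big(\Xi(t)^q\,|\,\mathcal F_t\big)\le N_\ep\eta^{(\beta'-\beta)q}.
$$
Since $v_2$ is adapted, we conclude that $\|\Xi\,Dv_2\|\le N_\ep\eta^{\beta'-\beta}\|Dv_2\|$.

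For small $\eta$ we apply Theorem \ref{detthm} to each path of $v_2$, take $q$-th moments, and absorb the term with $\Xi$. With \eqref{F2} this gives
$$
\|\zeta_jDu\|\le N_0\|Dv\|\le(N_0\ep+N_\ep\eta^{1/2})\|1_{I_j}Du\|+N\|1_{I_j}\ell\| .
$$
Each $t$ lies in at most two of the intervals $I_j$. We sum the $q$-th powers over $j$, and fix $\ep$ and then $\eta$ small enough to obtain $\|Du\|\le N\|\ell\|$. Finally we apply the first inequality of \eqref{lower}, with a new and smaller $\ep$, to the last term of $\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm} and Corollary \ref{NS}}

\begin{proof}[Proof of Theorem \ref{thm}]
Uniqueness was noted in Remark \ref{var}. We extend $F$ and $g$ by zero for $t>T$.

\textbf{Step 1.} We prove \eqref{mainest} when $u$ is a solution on $(0,T+1)$. By It\^o's formula and Assumption \ref{ass}(i),
$$
d\|u\|_2^2+\nu\|Du\|_2^2\,dt\le N(\|F\|_2^2+\|g\|_2^2)\,dt+2\sum_k(Du\,b^k+g^k,u)\,dW^k_t .
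$$
We apply the Burkholder--Davis--Gundy inequality with exponent $q/2$ and use the second inequality of \eqref{lower}. For small $\ep$, the resulting term with $Du$ is absorbed on the left. Gronwall's lemma then gives
\begin{equation}\label{energy}
\E\sup_{t\le T+1}\|u\|_2^q\le N\,\E\Big(\int_0^T(\|F\|_2^2+\|g\|_2^2)\,dt\Big)^{q/2}.
\end{equation}
By the Gagliardo--Nirenberg inequality, $\|u\|_p\le N\|Du\|_p^\vartheta\|u\|_2^{1-\vartheta}$ for some $\vartheta<1$. Choose an integer $m$ with $m-1\ge m\vartheta$. Choose a smooth $\chi(t)\in[0,1]$ that equals $1$ for $t\le T$ and $0$ for $t\ge T+1/2$. Proposition \ref{apriori}, applied to $\chi^mu$, gives
$$
\|\chi^mDu\|\le N\big(\|F\|+\|g\|+\|\chi^{m-1}u\|\big).
$$
Since $\chi^{m-1}\|u\|_p\le\ep\chi^m\|Du\|_p+N_\ep\|u\|_2$, estimate \eqref{mainest} follows from \eqref{energy} and \eqref{holder}.

\textbf{Step 2.} Let $p=q=s>2$ and $w=1$. The Stokes operator $\mathsf A$ on $L_{s,\sigma}$ is invertible and has a bounded $H^\infty$-calculus of angle less than $\pi/2$ \cite{NS}. The domain of $\mathsf A^{1/2}$ is $V_s$ \cite{Gi}, and by duality $\mathsf A^{-1/2}P\Div$ is bounded on $L_s$. Such an operator has both deterministic and stochastic maximal $L_s$-regularity \cite{NVW12,NVWb}. Therefore the theorem holds for $A=I$ and $b=0$, on every finite interval.

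Now let $u$ be a solution on $(0,T)$ with general $A$ and $b$. Solve the problem with coefficients $I$ and $0$ on $(0,T+1)$, with free terms
$$
1_{t\le T}\big((A-I)Du+F\big),\qquad1_{t\le T}(Du\,b+g).
$$
By uniqueness, its solution extends $u$. It solves \eqref{main} if $A$ and $b$ are redefined as $I$ and $0$ for $t>T$. So $u$ satisfies \eqref{mainest} by Step 1. The coefficients $(1-\lambda)I+\lambda A$ and $\lambda b$ satisfy Assumption \ref{ass} uniformly in $\lambda\in[0,1]$. Existence now follows by the method of continuity.

\textbf{Step 3.} Let $p,q,w$ be arbitrary. By the reverse H\"older inequality for $w$, the predictable functions in $L_s(\Omega\times(0,T+1)\times\cO)$ belong to $\bL(T+1)$ if $s$ is large. For bounded $F$ and $g$, Step 2 therefore gives a solution on $(0,T+1)$, and Step 1 gives \eqref{mainest}. Bounded functions are dense in $\bL(T)$, so the general case follows by passing to the limit in \eqref{weak}.
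\end{proof}

\begin{proof}[Proof of Corollary \ref{NS}]
For $n>\|u_0\|_\infty$, let $F_n$ be a bounded Lipschitz function with $F_n(y)=-y\otimes y$ for $|y|\le n$. By \cite{KR}, the equation with $F=F_n(u)$ and initial value $u_0$ has a unique global variational solution $u_n$. The difference $u_n-u_0$ is the variational solution of \eqref{main} with
$$
F=ADu_0+F_n(u_n),\qquad g=Du_0\,b.
$$
These terms are bounded in $L_p(\cO)$ uniformly in $(\omega,t)$. By Theorem \ref{thm}, $u_n\in L_q(\Omega\times(0,T);V_p)$ for all finite $q$ and $T$. The equation and Kolmogorov's criterion then give $u_n\in C^{1/4}([0,T];V_2^*)$ a.s.

Since $p>d$, the Gagliardo--Nirenberg inequality and the bound $\|v\|_2^2\le\|v\|_{V_2}\|v\|_{V_2^*}$ give
$$
\|v\|_\infty\le N\|Dv\|_p^{1-\mu}\|v\|_{V_2^*}^\mu,\qquad v\in V_p,
$$
for some $\mu=\mu(d,p)>0$. Apply this to $u_n(t)-u_n(s)$. It shows that the paths of $u_n$, as $C(\overline\cO)$-valued functions, lie in the Slobodeckij space of order $\mu/8$ and exponent $q$, for every $q<\infty$. Hence they are continuous.

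Let $\tau_n=n\wedge\inf\{t:\|u_n(t)\|_\infty\ge n\}$, which is positive. By the energy estimate for a difference, any local solution agrees with $u_n$ until its supremum norm reaches $n$. This proves uniqueness. It also shows that $\tau_n$ increases and that $u_{n+1}=u_n$ on $[0,\tau_n]$. The process $u$ equal to $u_n$ on $[0,\tau_n]$ has all the stated properties.
\end{proof}

\begin{remark}\label{strat}
Suppose that $\Div b^k=0$ and that $b$ does not depend on $t$. The It\^o correction of the Stratonovich noise $\sum_kP(Du\,b^k)\circ dW^k$ adds $\frac12\sum_kP(Du\,b^k)\otimes b^k$ to the viscous stress $\nu Du$. This gives \eqref{main} with $F$ replaced by $F+\mathcal Ru$, where
$$
A\xi=\nu\xi+\frac12\sum_k(\xi b^k)\otimes b^k,\qquad
\mathcal Ru=-\frac12\sum_k\big((I-P)(Du\,b^k)\big)\otimes b^k .
$$
For this $A$, the inequality in Assumption \ref{ass}(i) holds whatever the size of $b$.

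Theorem \ref{thm} and Corollary \ref{NS} remain true with the extra term $\mathcal Ru$, for all $A,b$ satisfying Assumption \ref{ass}. Indeed, $L_k'u\in L_{p,\sigma}$ for $u\in V_p$, so $(I-P)(Du\,\tilde b^k)=-(I-P)(c^ku)$. Hence
$$
\|\mathcal Ru\|_p\le N_0\ep\|Du\|_p+N_\ep\|u\|_p,
$$
and this term is absorbed in Proposition \ref{apriori}. In the energy identity it adds $\|(I-P)(Du\,b)\|_2^2$ to $\|P(Du\,b)\|_2^2$. The sum is $\|Du\,b\|_2^2$, which Assumption \ref{ass}(i) controls. The proofs of this section then apply without further change.
\end{remark}

\end{document}
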